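# Infinite-dimensional rational homology 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every compact metric space of rational cohomological dimension one is shown to embed in a compact cohomology 3-manifold over the rationals. Such a manifold can therefore have any covering dimension from 3 to $\infty$. Walsh's theorem that integral homology 3-manifolds are finite-dimensional holds over a principal ideal domain $L$ exactly when no prime is invertible in $L$ (see Theorems 1.4 and 1.5).

## 1 Introduction

Let $X$ be a compactum, that is, a compact metric space, and let $L$ be a principal ideal domain. We use Čech cohomology and write $\dim X$ for the covering dimension. The inequality $\dim_L X\le n$ means that $H^{n+1}_c(U;L)=0$ for all open $U\subset X$. One calls $X$ a *cohomology $n$-manifold over $L$* if the following conditions hold.

- **(M1)** $\dim_L X<\infty$.
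- **(M2)** Every closed neighborhood $A_2$ of a point contains a closed neighborhood $A_1$ of that point such that the restriction $\tilde H^*(A_2;L)\to\tilde H^*(A_1;L)$ is zero.
- **(M3)** For every $x\in X$ and every $k$, the inverse system of the modules $H^k_c(U;L)$, where $U$ runs through the open neighborhoods of $x$, is pro-isomorphic to $H^k_c(\mathbb R^n;L)$.

These are the classical generalized manifolds; see [2, V.16]. By (M3) they have the local Borel–Moore homology of $\mathbb R^n$, so they are homology manifolds.

The definition forces $\dim_LX=n$, but it does not mention $\dim X$. For $n\le2$, Wilder showed that $X$ is a topological manifold [2, V.16]. For $n\ge5$ there are infinite-dimensional examples even over $\mathbb Z$, by Dydak and Walsh [5]. In dimension three, Walsh [10] proved the following.

**Theorem 1.1.** *A cohomology 3-manifold over $\mathbb Z$ has covering dimension 3.*

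The usual source of examples of large dimension is the next theorem. Its first case is due to Dranishnikov [3] and its second to Levin [7].

**Theorem 1.2.** *Let $C$ be a compactum with $\dim_LC\le n$. Assume that $L=\mathbb Z_p$ and $n\ge1$, or that $L$ is a subring of $\mathbb Q$ and $n\ge2$. Then $C$ is the image of a compactum $Z$ with $\dim Z\le n$ under a map with $L$-acyclic fibers.*

Embed $Z$ in $S^{2n+1}$ and collapse the fibers. The quotient contains $C$, and by Wilder's monotone mapping theorem [2, V.16] it is a cohomology $(2n+1)$-manifold over $L$. For every prime $p$ and every $m=1,2,\dots,\infty$ there is a compactum $C_{p,m}$ with
$$\dim C_{p,m}=m,\qquad \dim_{\mathbb Z[1/p]}C_{p,m}=1 .$$
For finite $m$ this is an instance of Dranishnikov's realization theorem [4]. For $m=\infty$, take the one-point compactification of the disjoint union of the others. It follows that Theorem 1.1 fails over every finite prime field. Mod $p$ cohomology 3-manifolds that are not rational cohomology manifolds are described in [6].

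Over $\mathbb Q$ this method breaks down in dimension three. Theorem 1.2 is false for $L=\mathbb Q$ and $n=1$ [7, §1], and no other acyclic decomposition of $S^3$ can help. Indeed, for a proper compact subset $K\subset S^3$ the group $H^1(K;\mathbb Z)$ is torsion-free and $H^2(K;\mathbb Z)\cong\tilde H_0(S^3\setminus K;\mathbb Z)$ is free. So a rationally acyclic map defined on $S^3$ is integrally acyclic, and Theorem 1.1 applies to its image. These results leave the following problem, for which we have found no answer in the literature.

**Problem 1.3.** Is every cohomology 3-manifold over $\mathbb Q$ finite-dimensional? Over which principal ideal domains does Theorem 1.1 hold?

The answer to the first question is negative. It comes from an embedding theorem which supplies the missing case $n=1$ of the construction above without using a resolution.

**Theorem 1.4.** *Let $R$ be a subring of $\mathbb Q$ and let $C$ be a compactum with $\dim_RC\le1$. Then $C$ is contained in a compactum $X$ such that $X$ is a cohomology 3-manifold over $R$, $H^*(X;R)\cong H^*(S^3;R)$, and $X\setminus C$ is a connected orientable 3-manifold.*

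The space $X$ will be a limit of closed 3-manifolds, each containing a graph that approximates $C$. The natural chain map from one graph to the previous one has denominators. We realize them by surgeries that give roots to loops and do not change local homology over $R$.

Theorem 1.4 also settles the second question. Suppose that a prime $p$ is invertible in $L$, and apply the theorem to $R=\mathbb Z[1/p]$ and $C=C_{p,m}$. The sum theorem gives $\dim X=\max\{3,m\}$. Since $L$ is an $R$-algebra, the universal coefficient formula carries (M1)–(M3) from $R$ to $L$.

Suppose instead that no prime is invertible in $L$. Then $L$ has characteristic zero and is faithfully flat over $\mathbb Z$. Hence $H^*_c(\,\cdot\,;L)=H^*_c(\,\cdot\,;\mathbb Z)\otimes L$, and tensoring with $L$ preserves images and detects zero maps and isomorphisms. Moreover, an abelian group $A$ with $A\otimes L\cong L$ is infinite cyclic, because finite generation and flatness descend. So (M1)–(M3) pass from $L$ to $\mathbb Z$, and Theorem 1.1 applies. This proves the following.

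**Theorem 1.5.** *Let $L$ be a principal ideal domain. If some prime is invertible in $L$, then there are cohomology 3-manifolds over $L$ of each covering dimension $3,4,\dots,\infty$. Otherwise every cohomology 3-manifold over $L$ has covering dimension 3.*

Taking products with tori, we see that over any field there are infinite-dimensional cohomology $n$-manifolds if and only if $n\ge3$. Our construction gives no control of local integral cohomology or local homotopy, and so two questions remain.

**Question 1.6.** Let $X$ be a cohomology 3-manifold over $\mathbb Q$ that satisfies (M2) over $\mathbb Z$. Must $X$ be finite-dimensional?

**Question 1.7.** Must a cohomology 3-manifold over $\mathbb Q$ that is an ANR have covering dimension 3?

## 2 Preliminaries

From now on $R$ is a subring of $\mathbb Q$, and coefficients lie in $R$ unless others are shown. Homology is singular homology. An inclusion is called *trivial* if it induces zero on reduced homology. We write $E$ for a separable Hilbert space, $B(x,t)$ for an open ball in $E$, and $N_t(A)$ for the open $t$-neighborhood of a set $A$.

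### Graphs of nets

Let $C\subset E$ be a compactum. A *$\mu$-net* is a finite set $F\subset C$ such that the balls $B(v,\mu)$, $v\in F$, cover $C$. Its *graph* $\Gamma$ is the abstract graph on $F$ in which two distinct vertices are joined when their distance is less than $2\mu$. Let $\lambda:\Gamma\to E$ be the identity on $F$ and linear on edges.

For $x\in C$, let $\Gamma_x\subset\Gamma$ be the complete graph on the nonempty set $F\cap B(x,\mu)$. Then $\lambda(\Gamma_x)\subset B(x,\mu)$. We write $[u,v]$ for the oriented edge from $u$ to $v$, with $[v,v]=0$.

The next statement is a chain-level form of the Edwards–Walsh construction [9].

**Proposition 2.1.** *Suppose that $\dim_RC\le1$. Then there are a number $0<\rho\le\mu$, a function $\nu:C\to F$, and simplicial chains $z(x,y)\in C_1(\Gamma_x)$, defined for $x,y\in C$ with $|x-y|<\rho$, such that:*

(a) *$\nu(y)\in\Gamma_x$ and $\partial z(x,y)=\nu(y)-\nu(x)$ whenever $|x-y|<\rho$;*

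(b) *$z(x,y)=z(c,y)-z(c,x)$ whenever the distances between $c,x,y\in C$ are all less than $\rho$.*

*Proof.* For a nonempty open $O\subset C$, let $\Gamma_O$ be the complete graph on the set of $v\in F$ with $O\subset B(v,\mu)$. The modules of 1-cycles $\mathcal Z(O)=Z_1(\Gamma_O)$ form a presheaf, whose stalk at $x$ is $Z_1(\Gamma_x)$.

The sets $U_s=\{x\in C:\Gamma_x\text{ has at least }s\text{ vertices}\}$ are open and form a finite filtration of $C$. Each $U_s\setminus U_{s+1}$ is a finite union of disjoint relatively open sets on which $\Gamma_x$ is constant. On each of these locally closed sets the sheaf generated by $\mathcal Z$ is constant, with a finitely generated free stalk. Its second cohomology with compact supports there is zero, since $\dim_RC\le1$. The exact sequences of the filtration show that the second cohomology of $C$ with coefficients in this sheaf is zero. As $C$ is paracompact, the Čech group $\check H^2(C;\mathcal Z)$ is zero as well [2, III.4].

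On the cover of $C$ by the sets $C\cap B(v,\mu)$, the formula
$$(u,v,t)\mapsto[v,t]-[u,t]+[u,v]$$
defines a Čech 2-cocycle with values in $\mathcal Z$. It becomes a coboundary on some finite refinement $\{O_i\}$, where $O_i\subset B(v_i,\mu)$. Thus there are cycles $w_{ij}\in\mathcal Z(O_i\cap O_j)$ such that the chains $z_{ij}=[v_i,v_j]+w_{ij}$ satisfy $z_{ij}+z_{jk}=z_{ik}$ whenever $O_i\cap O_j\cap O_k\ne\emptyset$.

Choose $0<\rho\le\mu$ and, for each $x\in C$, an index $i(x)$ with $C\cap B(x,\rho)\subset O_{i(x)}$. Put $\nu(x)=v_{i(x)}$ and $z(x,y)=z_{i(x)i(y)}$. If $|x-y|<\rho$, then $x\in O_{i(x)}\cap O_{i(y)}$, so $z(x,y)$ lies in $\Gamma_x$ and (a) holds. In (b) the point $c$ belongs to all three of $O_{i(c)}$, $O_{i(x)}$ and $O_{i(y)}$. ∎

### Root surgery

Let $d$ be a positive integer that is invertible in $R$. Let $P$ be a disk with two holes, bounded by circles $q_1$ and $q_2$, and let $h$ be the class of the second factor of $P\times S^1$. Fill two boundary tori of $P\times S^1$ with solid tori, killing $dq_1+h$ and $dq_2-h$. The result is a compact orientable 3-manifold $T_d$. Its boundary is a torus, with homology basis $\alpha=q_1+q_2$ and $h$, and
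$$H_1(T_d;\mathbb Z)=\mathbb Z_d\,\alpha\oplus\mathbb Z\,q_2,\qquad h=d\,q_2 .$$
The higher homology of $T_d$ is zero, since $T_d$ has a 2-dimensional spine and Euler characteristic zero. This is a $d$-torus in the sense of Moussard, and the operation below is one of her elementary Lagrangian-preserving surgeries [8, §§1.3, 2.2].

Let $M$ be a closed orientable PL 3-manifold. Choose finitely many disjoint oriented knots in $M$, with disjoint closed tubular neighborhoods, which we call *tubes*. Assign to each knot an integer $d$ as above. Replace its tube $T$ by $T_d$, gluing $\alpha$ to a meridian and $h$ to a longitude. We say that the resulting closed orientable manifold $M'$ is obtained by *root surgery*.

Points $a\in M$ and $a'\in M'$ *correspond* if they are the same point outside the tubes, or if $a$ lies in a tube and $a'$ lies in its replacement. An open set $S\subset M$ is *saturated* if it contains every tube that it meets. In that case $S'\subset M'$ denotes the open set of points corresponding to points of $S$. Any open set has a largest saturated open subset, obtained by deleting the tubes that it does not contain. The same remarks apply to open subsets of $M'$.

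**Proposition 2.2.** *For saturated $S$ there are isomorphisms $H_*(S)\cong H_*(S')$ that commute with inclusions. They preserve the class of every cycle lying in the complement of the interiors of the tubes.*

*Proof.* For each tube $T$, attach to its core the mapping cylinder of a map $S^1\to S^1$ of degree $d$, and call the result $\hat T$. This is a $K(\mathbb Z,1)$ in which the meridian of $T$ represents $0$ and the longitude represents $d$.

The homomorphism $H_1(T_d;\mathbb Z)\to\mathbb Z$ given by $\alpha\mapsto0$ and $q_2\mapsto1$ takes the same values on the boundary torus. Therefore the inclusion $\partial T_d=\partial T\subset\hat T$ extends to a map $T_d\to\hat T$. Since $d$ is invertible in $R$, both $T\to\hat T$ and $T_d\to\hat T$ are homology equivalences.

Let $\hat S$ be obtained from $S$ by replacing each tube $T\subset S$ with $\hat T$. By the Mayer–Vietoris sequence, the maps $S\to\hat S\leftarrow S'$ are homology equivalences. They commute with inclusions, and they are the identity off the interiors of the tubes. ∎

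In particular, $M'$ is a homology sphere over $R$ whenever $M$ is.

**Proposition 2.3.** *Let $P_1\subset P_2$ be open in $M$, and let $Q_1\subset Q_2$ be open in $M'$. Assume that every point corresponding to a point of $Q_1$ lies in $P_1$, and that every point corresponding to a point of $P_2$ lies in $Q_2$. If the inclusion $P_1\subset P_2$ is trivial, then so is $Q_1\subset Q_2$.*

*Proof.* Let $S_1$ be the largest saturated open subset of $P_1$, and let $S_2'$ be the largest saturated open subset of $Q_2$. By assumption $Q_1\subset S_1'$ and $P_2\subset S_2$. The inclusion $S_1\subset S_2$ factors through $P_1\subset P_2$, so it is trivial. By Proposition 2.2 the inclusion $S_1'\subset S_2'$ is trivial, and $Q_1\subset Q_2$ factors through it. ∎

### Regular convergence

Let $M_m$ be closed manifolds and let $X\subset E$ be a compactum. Maps $f_m:M_m\to E$ *converge regularly* to $X$ if:

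- **(R1)** the sets $f_m(M_m)$ converge to $X$ in the Hausdorff metric;
- **(R2)** for every $x\in X$ and $\varepsilon>0$ there is $0<\delta\le\varepsilon$ such that the inclusion $f_m^{-1}B(x,\delta)\subset f_m^{-1}B(x,\varepsilon)$ is trivial for all large $m$.

The idea of obtaining generalized manifolds as regular limits goes back to Begle [1]. We prove the form that we need, which assumes nothing about $\dim X$.

**Proposition 2.4.** *Let $f_m$ converge regularly to $X$. Let $A_1\subset A_2$ be closed in $X$, and let $U_1\subset U_2$ be open in $E$, with $A_1\subset U_1$ and $X\cap\overline{U_2}\subset A_2$. If the restriction $\tilde H^k(f_m^{-1}U_2)\to\tilde H^k(f_m^{-1}U_1)$ is zero for all large $m$, then $\tilde H^k(A_2)\to\tilde H^k(A_1)$ is zero.*

*Proof.* Define the *size* of a chain in $M_m$ to be the diameter of the image of its support under $f_m$. By (R1), (R2) and compactness of $X$, the following holds. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $m$, each reduced cycle of size less than $\delta$ bounds a chain of size less than $\varepsilon$.

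Represent a class in $\tilde H^k(A_2)$ by a singular cocycle $\beta$ on an open neighborhood $G$ of $A_2$ in $E$. Choose $\varepsilon>0$ with $N_{2\varepsilon}(A_1)\subset U_1\cap G$. Then choose $\varepsilon=\varepsilon_k>\dots>\varepsilon_0>0$ with $4\varepsilon_{i-1}\le\varepsilon_i$ so that, for large $m$, reduced cycles of size less than $4\varepsilon_{i-1}$ bound chains of size less than $\varepsilon_i/2$. Put $\delta=\varepsilon_0/2$.

Fix $m$ so large that this holds, that the hypothesis of the proposition holds, and that
$$X\subset N_\delta(f_m(M_m)),\qquad f_m(M_m)\cap U_2\subset G.$$
The last inclusion holds for large $m$ by (R1), because $X\cap\overline{U_2}\subset G$.

Let $\mathcal S$ be the chain complex generated by the singular simplices of diameter less than $\delta$ in $N_\delta(A_1)$. We construct a chain map $g$ from $\mathcal S$ to the chains of $M_m$, in degrees at most $k$, such that $f_m$ carries the support of $g(\sigma)$ into $N_{\varepsilon_i}(\sigma)$ for each $i$-simplex $\sigma$. A point $y$ is sent to a point whose image is within $\varepsilon_0$ of $y$. If $\sigma$ has dimension $i\ge1$, then $g(\partial\sigma)$ is a reduced cycle of size less than $4\varepsilon_{i-1}$. Let $g(\sigma)$ be a chain of size less than $\varepsilon_i/2$ bounded by it, with $g(\sigma)=0$ if the cycle is zero.

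The map $g$ takes values in the chains of $f_m^{-1}U_1$, where $f_m^*\beta$ is zero in reduced cohomology. Both $f_mg$ and the inclusion of $\mathcal S$ are carried by the convex sets $N_\varepsilon(\operatorname{conv}\sigma)\subset G$. So they are chain homotopic in $G$ in degrees at most $k$. It follows that $\beta$ is zero in the reduced cohomology of $N_\delta(A_1)$, and hence in that of $A_1$. ∎

**Proposition 2.5.** *Let the $M_m$ be closed orientable 3-manifolds with the homology of $S^3$ over $R$, and let $f_m$ converge regularly to a compactum $X$ with more than one point. Then:*

(a) *$\tilde H^k(X)=0$ for $k\ne3$;*

(b) *$X$ satisfies (M2) over $R$;*

(c) *for each $x\in X$, the maps $H^k_c(U)\to\tilde H^k(X)$ define a pro-isomorphism as $U$ runs through the proper open neighborhoods of $x$.*

*Proof.* For (a), apply Proposition 2.4 with $A_1=A_2=X$ and $U_1=U_2=E$.

For (b), note that a composite of two trivial inclusions is zero on reduced cohomology, by the universal coefficient theorem. So, given $x$ and $\varepsilon$, two applications of (R2) produce $\delta$ such that Proposition 2.4 applies to $U_1=B(x,\delta)$ and $U_2=B(x,\varepsilon)$ in every degree. Take $A_1=X\cap\overline{B(x,\delta/2)}$ and $A_2=X\cap\overline{B(x,\varepsilon)}$.

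For (c), take $\varepsilon$ so small that $X\not\subset B(x,2\varepsilon)$, and let $\delta$ be given by (R2). For large $m$ the sets
$$K_1=M_m\setminus f_m^{-1}B(x,\varepsilon)\ \subset\ K_2=M_m\setminus f_m^{-1}B(x,\delta)$$
are nonempty proper compact subsets of $M_m$. Alexander duality identifies the restriction $\tilde H^k(K_2)\to\tilde H^k(K_1)$ with the map
$$\tilde H_{2-k}\bigl(f_m^{-1}B(x,\delta)\bigr)\to\tilde H_{2-k}\bigl(f_m^{-1}B(x,\varepsilon)\bigr),$$
which is zero.

Put $U_1=E\setminus\overline{B(x,\varepsilon)}$ and $U_2=E\setminus\overline{B(x,\delta/2)}$. Then $f_m^{-1}U_1\subset K_1\subset K_2\subset f_m^{-1}U_2$, so Proposition 2.4 shows that
$$\tilde H^*\bigl(X\setminus B(x,\delta/2)\bigr)\to\tilde H^*\bigl(X\setminus B(x,2\varepsilon)\bigr)$$
is zero. Thus the inverse system $\{\tilde H^*(X\setminus U)\}$ is pro-zero. Now (c) follows from the exact sequences
$$\tilde H^{k-1}(X\setminus U)\to H^k_c(U)\to\tilde H^k(X)\to\tilde H^k(X\setminus U).$$
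∎

## 3 Proof of Theorem 1.4

Fix a nonempty compactum $C\subset E$ with $\dim_RC\le1$. A *model of mesh $\mu$* is a triple $(M,H,\pi)$ of the following kind.

- $M$ is a closed orientable PL 3-manifold with the homology of $S^3$ over $R$.
- The graph $\Gamma$ of a $\mu$-net of $C$ is PL embedded in $M$, and $H$ is the interior of a regular neighborhood of $\Gamma$.
- $\pi:M\to E$ is a map that equals $\lambda r$ on $H$, where $r:H\to\Gamma$ is the retraction along the lines of a mapping cylinder structure.

A model with $M=S^3$ clearly exists. For an open set $U$ in a model we write
$$U[c,t]=U\cap\pi^{-1}B(c,t),$$
using the map $\pi$ of that model.

**Lemma 3.1.** *For every model $(M,H,\pi)$ of mesh $\mu$ there are a number $0<\rho\le\mu$ and a model $(M',H^*,\pi')$ of mesh $\mu'=\rho/100$ with the following properties.*

(a) *$M'$ is obtained from $M$ by root surgery along tubes in $H$. The closure of $H^*$ lies in $H'$, and $\pi'=\pi$ on $M'\setminus H'=M\setminus H$.*

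(b) *$|\pi'(a')-\pi(a)|<6\mu$ whenever $a\in M$ and $a'\in M'$ correspond.*

(c) *For each $c\in C$, the inclusion $H^*[c,\rho/4]\subset H'[c,8\mu]$ is trivial.*

*Proof.* Take $\rho$, $\nu$ and $z$ from Proposition 2.1. Let $\Gamma^*$ be the graph of a $\mu'$-net, let $\lambda^*:\Gamma^*\to E$ be its linear map, and orient its edges.

*The surgery.* For each oriented edge $e=[x,y]$ of $\Gamma^*$, the chain
$$w_e=z(x,y)-[\nu(x),\nu(y)]$$
is a cycle of $\Gamma_x$. Choose a positive integer $d$, invertible in $R$ and depending on $e$, such that $d\,w_e$ is integral. Since $\Gamma_x$ is connected, $d\,w_e$ is represented by a loop in $\Gamma_x$.

By general position this loop is freely homotopic in $H[x,\mu]$ to a knot, and the knots can be taken disjoint from each other and from $\Gamma$. Choose disjoint tubes $T(e)\subset H[x,\mu]\setminus\Gamma$ around them. Perform root surgery with the chosen integers, and call the result $M'$. By Proposition 2.2 it is a homology sphere over $R$. It still contains $\Gamma$.

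Let $\pi'':M'\to E$ agree with $\pi$ outside the tubes and send the replacement of $T(e)$ into the convex hull of $\pi(\partial T(e))$. Each $\pi(T(e))$ lies in a ball of radius $\mu$. Hence $|\pi''(a')-\pi(a)|<2\mu$ for corresponding points.

For a vertex $x$ of $\Gamma^*$, let $S_x$ be the largest saturated open subset of $H[x,3\mu]$. A tube that meets $H[x,\mu]$ is contained in $H[x,3\mu]$, so $S_x\supset H[x,\mu]$. Also $\pi''(S_x')\subset B(x,3\mu)$.

*The new graph.* Let $e=[x,y]$ be an oriented edge of $\Gamma^*$. In $S_x$ the longitude of $T(e)$ lies in the component of $\nu(x)$ and is homologous to $d\,w_e$. By Proposition 2.2 both statements remain true in $S_x'$. There the longitude is also homologous to $d\,q_2$, where $q_2$ is a loop in the replacement of $T(e)$. Since $d$ is invertible, $q_2$ is homologous to $w_e$. So $S_x'$ contains a loop $\omega_e$, based at $\nu(x)$, that is homologous to $w_e$ in $S_x'$.

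Define $\psi:\Gamma^*\to H'$ by sending each vertex $x$ to $\nu(x)$, and each edge $e=[x,y]$ to the loop $\omega_e$ followed by the edge $[\nu(x),\nu(y)]$. Then
$$\psi(e)\subset S_x',\qquad \psi(e)-z(x,y)\ \text{ is a boundary in }S_x'. \tag{1}$$
By general position, $\psi$ is homotopic to a PL embedding through maps that keep each vertex $x$, and each edge $[x,y]$, inside $S_x'$. We identify $\Gamma^*$ with the image of this embedding. On it,
$$|\pi''-\lambda^*|<3\mu+2\mu'<4\mu .$$

Let $H^*$ be the interior of a thin regular neighborhood of $\Gamma^*$ in $H'$, with retraction $r^*$. Interpolating linearly in a slightly larger neighborhood, we obtain a map $\pi'$ that equals $\lambda^*r^*$ on $H^*$, equals $\pi''$ outside a compact subset of $H'$, and satisfies $|\pi'-\pi''|<4\mu$. This gives a model satisfying (a) and (b).

*Verification of (c).* Let $\Delta\subset\Gamma^*$ be the subgraph spanned by the vertices in $B(c,\rho/2)$. The set $H^*[c,\rho/4]$ deformation retracts along the cylinder lines onto $(\lambda^*)^{-1}B(c,\rho/4)$. This set lies in $\Delta$, because the edges have length less than $\rho/50$. Put
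$$G=H'\cap(\pi'')^{-1}B(c,4\mu)\ \subset\ H'[c,8\mu].$$
The set $G$ contains $\Gamma_c$, and it contains $S_x'$ for every vertex $x$ of $\Delta$. So the inclusion of $\Delta$ is homotopic in $G$ to $\psi|\Delta$. It remains to check that $\psi:\Delta\to G$ is zero on $\tilde H_0$ and $H_1$.

By Proposition 2.1(a), $\psi$ sends all vertices of $\Delta$ into the connected graph $\Gamma_c$. This settles degree zero. If $\sum a_e\,e$ is a 1-cycle of $\Delta$, then by (1) and Proposition 2.1(b) its image is homologous in $G$ to
$$\sum_{e=[x,y]}a_e\,z(x,y)=\sum_{e=[x,y]}a_e\bigl(z(c,y)-z(c,x)\bigr)=0 .$$
∎

Start with any model and apply Lemma 3.1 repeatedly. We obtain models $(M_k,H_k,\pi_k)$ of mesh $\mu_k$, $k\ge0$, and numbers $\rho_k\le\mu_k$ with $\mu_{k+1}=\rho_k/100$.

For $m\ge k$, let $H_{k,m}\subset M_m$ be the open set into which the successive surgeries turn $H_k$. Thus $H_{k,k}=H_k$ and $H_{k,m+1}=(H_{k,m})'$. The tubes of the $m$-th surgery lie in $H_m\subset H_{k,m}$, so this makes sense. Moreover $M_m\setminus H_{k,m}=M_k\setminus H_k$, and $\pi_m=\pi_k$ on this set.

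**Corollary 3.2.** *Let $m>k$ and $c\in C$. Then $\pi_m(H_{k,m})\subset N_{8\mu_k}(C)$, and the inclusion*
$$H_{k+1,m}[c,\rho_k/8]\subset H_{k,m}[c,9\mu_k]$$
*is trivial.*

*Proof.* We have $\pi_k(H_k)\subset N_{\mu_k}(C)$ and $\sum_{j\ge k}6\mu_j<7\mu_k$. So the first assertion follows from Lemma 3.1(b).

By Lemma 3.1(c), the inclusion $H_{k+1,k+1}[c,\rho_k/4]\subset H_{k,k+1}[c,8\mu_k]$ is trivial. Apply Proposition 2.3 to the surgeries from $M_j$ to $M_{j+1}$ for $j=k+1,\dots,m-1$. By Lemma 3.1(b), triviality persists if at the $j$-th step we decrease the first radius and increase the second by $6\mu_j$. The total change is less than $7\mu_{k+1}=7\rho_k/100$. ∎

Put $W_k=M_k\setminus H_k$. This is a compact orientable 3-manifold, and it is connected because $H_k$ is a regular neighborhood of a graph. By Lemma 3.1(a), $W_k\subset\operatorname{Int}W_{k+1}$. Hence $W=\bigcup_kW_k$ is a connected orientable noncompact 3-manifold without boundary. The maps $\pi_k|W_k$ combine to a map $\pi:W\to E$, and Corollary 3.2 gives $\pi(W\setminus W_k)\subset N_{8\mu_k}(C)$.

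Choose an embedding $\iota$ of the one-point compactification of $W$ in $E$ that sends the point at infinity to $0$. Put
$$\eta_k=\sup_{W\setminus W_k}|\iota|,\qquad \zeta_k=\min_{W_k}|\iota| .$$
Then $\eta_k\to0$ and $\zeta_k>0$. In the Hilbert space $E\oplus E$, define
$$X=\{(\pi(w),\iota(w)):w\in W\}\ \cup\ (C\times\{0\}).$$
A sequence in $W$ that leaves every $W_k$ approaches $C\times\{0\}$, so $X$ is compact. We identify $C$ with $C\times\{0\}$ and $W$ with $X\setminus C$.

For $m\ge1$, choose a map $\theta_m:M_m\to[0,1]$ that equals $1$ on $W_{m-1}$ and $0$ outside $\operatorname{Int}W_m$. Let
$$f_m=(\pi_m,\theta_m\iota):M_m\to E\oplus E,$$
where the second coordinate is understood to be zero outside $W_m$. On $W_{m-1}$ this is the inclusion into $X$. For $k<m$, its second coordinate has norm at least $\zeta_k$ on $W_k$ and at most $\eta_k$ on $H_{k,m}$.

**Lemma 3.3.** *The maps $f_m$ converge regularly to $X$.*

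*Proof.* Both $f_m(M_m\setminus W_{m-1})$ and $X\setminus W_{m-1}$ lie within $8\mu_{m-1}+\eta_{m-1}$ of $C$. Also $f_m(M_m)$ contains a $\mu_m$-net of $C$. This proves (R1).

Let $x\in W$ and $\varepsilon>0$. Choose a 3-cell $D\subset W\cap B(x,\varepsilon)$ that is a neighborhood of $x$. Choose $\delta<\min\{\varepsilon,|\iota(x)|/2\}$ with $X\cap B(x,\delta)\subset D$. For large $m$ we have $D\subset W_{m-1}$ and $\eta_{m-1}<|\iota(x)|/2$. Therefore
$$f_m^{-1}B(x,\delta)\subset D\subset f_m^{-1}B(x,\varepsilon),$$
which proves (R2) at $x$.

Now let $x=(c,0)$ with $c\in C$, and let $\varepsilon>0$. Choose $k$ with $9\mu_k+\eta_k<\varepsilon$, and put $\delta=\min\{\rho_k/8,\zeta_{k+1}\}$. For $m\ge k+2$,
$$f_m^{-1}B(x,\delta)\subset H_{k+1,m}[c,\rho_k/8]\subset H_{k,m}[c,9\mu_k]\subset f_m^{-1}B(x,\varepsilon).$$
The middle inclusion is trivial by Corollary 3.2, so (R2) holds at $x$. ∎

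The space $X$ is the union of $C$ and the compact 3-manifolds $W_k$. By the countable sum theorem [4, §1], $\dim_RX=3$, which gives (M1). Since $\dim_RC\le1$, the outer terms of the exact sequence
$$H^2(C)\to H^3_c(W)\to H^3(X)\to H^3(C)$$
vanish. As $W$ is connected and orientable, $H^3(X)\cong R$.

By Lemma 3.3, Proposition 2.5 applies to $X$. Part (a) now shows that $X$ has the cohomology of $S^3$, part (b) is (M2), and part (c) is (M3). This proves Theorem 1.4. ∎
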